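\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\Pal}{Pal}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The unavoidable overlaps in rich words\\ have polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite word is rich if each of its factors of length $n$ contains $n$ distinct nonempty palindromes. Pelantov\'a and Starosta showed that such a word contains infinitely many overlaps, that is, factors with some period $p$ and length greater than $2p$. Dvo\v{r}\'akov\'a, Klouda, and Pelantov\'a showed that $2p$ cannot be replaced by $(2+\delta)p$ for any $\delta>0$. We prove that the unavoidable excess over $2p$ lies between two fixed powers of $p$, whatever the size of the alphabet. Every infinite rich word over a finite alphabet has, for infinitely many $p$, a factor with period $p$ and length greater than $2p+p^{1/1000}$. On the other hand, there is an infinite binary rich word in which every factor with period $p$ has length at most $2p+O(p^{4/5})$.
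\end{abstract}

\section{Introduction}

How repetitive must an infinite word be? When the word is unrestricted and repetitions are measured by their exponents, the answer is Dejean's theorem~\cite{Dejean,CurrieRampersad,Rao}. In this paper, we consider the question for words that contain as many palindromes as possible. The terminology used in this section is explained in Section~\ref{Sec:Background}.

A word of length $n$ has at most $n$ distinct nonempty palindromic factors~\cite{DJP}, and it is \emph{rich} if it reaches this bound. An infinite word is rich if each of its finite factors is. Sturmian and episturmian words are rich, and the general theory was developed by Glen, Justin, Widmer, and Zamboni~\cite{GJWZ}. Richness forces repetitions that no enlargement of the alphabet can remove. Pelantov\'a and Starosta~\cite{PS} proved that every recurrent rich word, and hence every infinite rich word over a finite alphabet, contains infinitely many overlaps. These are the factors with some period $p$ and length greater than $2p$.

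This led Vesti~\cite{Vesti} to ask for the repetition threshold $\RT(R_k)$ of the set $R_k$ of infinite rich words over $k$ letters. Three values have been found, each by means of a structure theorem specific to the alphabet. The value $\RT(R_2)\approx 2.707$ is due to Baranwal and Shallit~\cite{BS} and Currie, Mol, and Rampersad~\cite{CMR}, the value $\RT(R_3)\approx 2.259$ to Currie, Mol, and Peltom\"aki~\cite{CMP}, and the value $\RT(R_4)\approx 2.120$ to Dvo\v{r}\'akov\'a, Mol, and Pelantov\'a~\cite{DMP}. It was conjectured in~\cite{CMP} that $\RT(R_k)$ tends to $2$, and Dvo\v{r}\'akov\'a and Pelantov\'a~\cite{DP} proved this. If only long repetitions are counted, then the threshold equals $2$ already over two letters, by a theorem of Dvo\v{r}\'akov\'a, Klouda, and Pelantov\'a~\cite{DKP}.

These results show that exponents are too coarse to describe the repetitions forced by richness itself. Write the length of an overlap with period $p$ as $2p+e$, and call $e$ its \emph{excess}. The theorem of~\cite{PS} gives no rate of growth for $e$, while each of the words constructed in~\cite{DKP} has overlaps whose excess is proportional to $p$. We show that the truth is at neither extreme. Our main result is the following lower bound, in which the power does not depend on the alphabet.

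\begin{theorem}\label{Thm:Lower}
Let $\bu$ be an infinite rich word over a finite alphabet. For infinitely many $p$, the word $\bu$ has a factor with period $p$ and length greater than
\[
2p+p^{1/1000}.
\]
\end{theorem}

Apart from the value of the power, this is best possible, even over two letters.

\begin{theorem}\label{Thm:Upper}
There are a uniformly recurrent binary rich word $\bz$ and a constant $K$ such that every factor of $\bz$ with period $p$ has length at most
\[
2p+Kp^{4/5}.
\]
\end{theorem}

Thus the exponents of the long overlaps in a rich word can tend to $2$, and can do so at a polynomial rate. However, their excesses cannot be kept bounded, or logarithmic, or even of size $p^{o(1)}$. We do not determine the optimal power, nor any new value of $\RT(R_k)$. None of our proofs relies on a computer.

Section~\ref{Sec:Background} contains definitions and the facts about rich words that we need. Theorem~\ref{Thm:Lower} is proven in Section~\ref{Sec:Lower}. We construct the word $\bz$ in Section~\ref{Sec:Construction}, show that it is rich in Section~\ref{Sec:Richness}, and bound its repetitions in Section~\ref{Sec:Repetitions}. Section~\ref{Sec:Conclusion} extends Theorem~\ref{Thm:Lower} to words of finite defect and poses two questions.

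\section{Notation, Terminology, and Background}\label{Sec:Background}

\subsection{Words}

All alphabets are finite. We write $|w|$ for the length of a word $w$, $\wt{w}$ for its reversal, and $\varepsilon$ for the empty word. The word $w$ is a \emph{palindrome} if $w=\wt{w}$. The \emph{class} of $w$ is the set $[w]=\{w,\wt{w}\}$. A \emph{central factor} of a palindrome is obtained by deleting equally many letters from its two ends.

Let $v$ be nonempty. A \emph{return to $[v]$} is a word in which members of $[v]$ occur at exactly two positions, once as a prefix and once as a suffix. When $v$ is a palindrome, this is the usual complete return word, and we call it a return to $v$.

An infinite word is \emph{uniformly recurrent} if each of its factors occurs infinitely often with bounded gaps. A factor $v$ is \emph{bispecial} if it can be preceded by two different letters and followed by two different letters. A \emph{bi-extension} of $v$ is a factor $xvy$, where $x$ and $y$ are letters. When an infinite word has been fixed, $C(n)$ denotes the number of its factors of length $n$, and $\Pal(n)$ the number of these that are palindromes.

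\subsection{Repetitions in Words}

A word $w=w_1\cdots w_n$ has \emph{period} $p$, where $1\le p\le n$, if $w_i=w_{i+p}$ for $1\le i\le n-p$. Its \emph{exponent} is $n/p$ for the least such $p$. A word is \emph{square-free} if all of its factors have exponent less than $2$. The \emph{critical exponent} of an infinite word is the supremum of the exponents of its factors, and $\RT(R_k)$ is the infimum of the critical exponents of the words in $R_k$.

\subsection{Rich Words}

We quote four results.

\begin{theorem}[\cite{DJP,GJWZ}]\label{Thm:Returns}
Factors of rich words are rich, and the longest palindromic suffix of a finite rich word occurs in it only once. A word is rich if and only if each of its factors that is a return to a palindrome is itself a palindrome.
\end{theorem}

\begin{theorem}[\cite{BMP,BDGZ}]\label{Thm:Complexities}
For a uniformly recurrent word whose set of factors is closed under reversal, we have
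\[
\Pal(n)+\Pal(n+1)\le C(n+1)-C(n)+2
\]
for all $n\ge 0$. The word is rich if and only if equality holds for all $n\ge 0$.
\end{theorem}

\begin{theorem}[Vesti~{\cite[Section~2.2]{Vesti}}]\label{Thm:Vesti}
A square-free rich word over $d$ letters has length at most $3^d$.
\end{theorem}

Vesti proves more. The form above follows from his bound $r(d)\le 2r(d-1)+r(d-2)+2$ for the greatest length $r(d)$ of such a word, together with $r(1)=1$ and $r(2)=3$.

\begin{theorem}[Gabri\'c~{\cite[Corollary~10]{Gabric}}]\label{Thm:Gabric}
A rich word over $k$ letters has $O(kn^3)$ distinct factors of length $n$.
\end{theorem}

For the rest of this subsection, let $\bu$ be an infinite rich word. The next three lemmas are known in closely related forms, and we include their short proofs. For the first, see~\cite{BDGZ}.

\begin{lemma}\label{Lem:Return}
Every factor of $\bu$ that is a return to a class $[v]$ is a palindrome.
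\end{lemma}

\begin{proof}
Let $r$ be such a factor, and let $q$ be its longest palindromic suffix. If $|q|\le |v|$, then $q$ also occurs in the prefix of $r$ of length $|v|$, contrary to Theorem~\ref{Thm:Returns}. So $|q|>|v|$. Then $q$ begins with a member of $[v]$, which forces $q=r$.
\end{proof}

Let $c$ be a palindrome and let $v$ be a word, with neither a factor of the other. A \emph{passage from $c$ to $[v]$} is a factor of $\bu$ in which $c$ occurs exactly once, as a prefix, and a member of $[v]$ occurs exactly once, as a suffix. The following is a variant of the Compatibility Lemma of~\cite{DMP}.

\begin{lemma}\label{Lem:Passage}
There is at most one passage from $c$ to $[v]$.
\end{lemma}

\begin{proof}
List the occurrences in $\bu$ of $c$ and of the members of $[v]$ from left to right. None of them lies inside another. At each place where the list changes from one kind to the other, consider the factor spanned by the two adjacent occurrences. The factors belonging to two successive changes lie at the two ends of a return to $c$ or to $[v]$, so they are reversals of each other by Lemma~\ref{Lem:Return}. Hence all changes from $c$ to $[v]$ give the same factor.
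\end{proof}

Let $\Gamma_n$ be the simple graph whose vertices are the classes of the factors of $\bu$ of length $n\ge1$. Two distinct classes are adjacent if they contain the prefix and the suffix of some factor of length $n+1$. This is the Rauzy graph of $\bu$ taken up to reversal; compare~\cite{BMP,BDGZ}. For a factor $w$ with $|w|\ge n$, let $\Gamma_n[w]$ be the set of classes of the factors of $w$ of length $n$. For a nonempty palindromic factor $c$ with $|c|\le n$, let $\Gamma_n(c)$ be the set of vertices whose members contain $c$. We identify a set of vertices with the subgraph that it induces.

\begin{lemma}\label{Lem:Tree}
The graph $\Gamma_n$ is a tree, and the sets $\Gamma_n[w]$ and $\Gamma_n(c)$ are subtrees.
\end{lemma}

\begin{proof}
Sliding a window of length $n$ along $\bu$ gives a walk that uses every vertex and every edge. By Lemma~\ref{Lem:Return}, whenever the walk comes back to a vertex, it does so along the edge by which it last left that vertex. So an edge used for the first time always leads to a new vertex, and $\Gamma_n$ is a tree. The set $\Gamma_n[w]$ is traced by a part of the walk, so it is connected.

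Suppose that the walk leaves $\Gamma_n(c)$ and later enters it again. The factor running from the last window before the departure to the first window after the re-entry is a return to $c$, and hence a palindrome. These two windows therefore give the same vertex. It follows that $\Gamma_n(c)$ is connected.
\end{proof}

Finally, we recall a standard fact about trees.

\begin{lemma}\label{Lem:Packing}
For every nonempty family of subtrees of a finite tree, there is an integer $h\ge1$ such that the family has $h$ pairwise disjoint members, and some set of $h$ vertices meets every member.
\end{lemma}

\begin{proof}
Root the tree, and choose a member whose top vertex is as far from the root as possible. Every member that meets the chosen one contains this top vertex. Record the chosen member and its top vertex, discard all members containing that vertex, and repeat.
\end{proof}

\section{The Lower Bound}\label{Sec:Lower}

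In this section, we prove Theorem~\ref{Thm:Lower}. Suppose that $\bu$ is a counterexample. Then there is an integer $p_0$ such that every factor of $\bu$ with period $p\ge p_0$ has length at most $2p+p^{1/1000}$. A factor with period $p<p_0$ has length at most $6p_0$, since some multiple of $p$ lies in $[p_0,2p_0)$. Together with Theorem~\ref{Thm:Gabric}, this shows that the following statements hold for every sufficiently large $t$.
\begin{enumerate}[label=(H\arabic*)]
\item No factor of $\bu$ has a period $p<t^{1000}$ and length at least $2p+t$.
\item Every factor of $\bu$ of length at least $t$ has exponent less than $5/2$.
\item We have $C(t^{100})\le t^{301}$.
\end{enumerate}
Throughout the section, $t=2^\tau$ denotes any power of $2$ that is sufficiently large in this sense, and a factor is a factor of $\bu$ unless we say otherwise.

For even $n$, the \emph{$n$-core} of a palindrome of length at least $n$ is its central factor of length $n$ or $n+1$, according to parity. The proof revolves around the quantity
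\[
N(t)=\text{the number of $t$-cores of palindromic factors of length at least $t^{100}$.}
\]
After some preparation in Section~\ref{Sub:Cores}, we show in Section~\ref{Sub:Many} that $N(t)\ge 400\log_2t$. In Section~\ref{Sub:Branching}, we limit the number of ways in which short cores can extend to longer ones. We deduce in Section~\ref{Sub:Finish} that $N(t^{10})\le 5N(t)$. These two bounds on $N$ are incompatible.

\subsection{Cores}\label{Sub:Cores}

The \emph{centre} of an occurrence of a word is the midpoint of the interval that it occupies.

\begin{lemma}\label{Lem:Spacing}
Let $n\ge t$ be even. If two occurrences in $\bu$ of palindromes of length at least $n$ have different centres, then these centres are more than $n/4$ apart.
\end{lemma}

\begin{proof}
Suppose that the centres are at distance $\delta$, where $0<\delta\le n/4$. Replace both palindromes by their $n$-cores. Composing the two reflections shows that the union of these cores has period $2\delta$. Its length is at least $n+\delta\ge 5\delta$, contrary to (H2).
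\end{proof}

The next lemma adapts Vesti's observation~\cite{Vesti} that the middle letter of a square-free rich palindrome occurs in it only once.

\begin{lemma}\label{Lem:Once}
A palindromic factor $Q$ with $t\le |Q|\le 2t^{1000}$ contains its $t$-core exactly once.
\end{lemma}

\begin{proof}
Let $c$ be the $t$-core, and suppose that it has a second occurrence. By symmetry, it has one to the right of the central occurrence. Let the nearest one be at distance $p$. These two occurrences span a return $r$ to $c$, which is a palindrome. Reflecting in the centre of $Q$, we find another occurrence of $r$ that starts $p$ positions earlier. The two occurrences of $r$ cover a factor of $Q$ with period $p$ and length $2p+|c|\ge 2p+t$. Since $p<t^{1000}$, this contradicts (H1).
\end{proof}

We now show that two palindromes with the same $t$-core have no long factor in common once they have diverged.

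\begin{lemma}\label{Lem:Disjoint}
Let $m\ge 2t$ be even, and let $Q$ and $Q'$ be palindromic factors with lengths in $[m,2t^{1000}]$. If they have the same $t$-core but different $m$-cores, then $\Gamma_m[Q]$ and $\Gamma_m[Q']$ are disjoint.
\end{lemma}

\begin{proof}
Let $c$ be the common $t$-core, and let $Q_0$ be the longest common central factor. Then $|Q_0|<m$, and the letters adjacent to $Q_0$ in $Q$ differ from those in $Q'$. Suppose that $[v]$ lies in both subtrees. As $Q$ and $Q'$ are palindromes, both contain $v$.

If $v$ contains $c$, then by Lemma~\ref{Lem:Once} it covers the central occurrence of $c$, and it has the same position relative to the centre in $Q$ as in $Q'$. Since $|v|>|Q_0|$, it covers a letter adjacent to $Q_0$. This is impossible.

So $v$ does not contain $c$. Also $|v|=m>|c|$. By the symmetry of $Q$, some member of $[v]$ occurs in $Q$ starting to the right of the start of $c$. Hence a passage from $c$ to $[v]$ begins at the central occurrence of $c$ in $Q$. The same holds for $Q'$. Both passages are longer than $m$, so they differ at the letter following $Q_0$. This contradicts Lemma~\ref{Lem:Passage}.
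\end{proof}

\subsection{Long Factors Contain Many Cores}\label{Sub:Many}

\begin{proposition}\label{Prop:Many}
Every factor $W$ of length $t^{999}$ has a factor $v$ of length $t^{100}$ such that $W$ contains at least $400\tau$ returns to $[v]$ with pairwise different $t$-cores. In particular, $N(t)\ge 400\tau$.
\end{proposition}

\begin{proof}
By (H3), the members of some class $[v]$ with $|v|=t^{100}$ occur at more than $t^{697}$ positions of $W$. Let $r_1,\dots,r_s$ be the successive returns to $[v]$ in $W$, so that $s\ge t^{697}$. They are palindromes by Lemma~\ref{Lem:Return}. Regard each distinct return as a letter, and let $y$ be the resulting word of length $s$. For a nonempty factor $x$ of $y$, let $\langle x\rangle$ be the factor of $W$ that it describes. In $\langle x\rangle$, consecutive returns share $|v|$ letters.

The word $y$ is square-free. Indeed, if $xx$ is a factor of $y$, then $\langle xx\rangle$ has period $p=|\langle x\rangle|-|v|<t^{999}$ and length $2p+|v|$, contrary to (H1).

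The word $y$ is also rich. The sequence $x$ can be recovered from $\langle x\rangle$ by locating the members of $[v]$, and reversing $\langle x\rangle$ reverses this sequence. So $x$ is a palindrome if and only if $\langle x\rangle$ is, and the occurrences of $x$ in $y$ correspond to the occurrences of $\langle x\rangle$ in $W$. Thus every return to a palindrome in $y$ is a palindrome, and Theorem~\ref{Thm:Returns} applies.

By Theorem~\ref{Thm:Vesti}, the number $d$ of distinct returns satisfies $3^d\ge 2^{697\tau}$, so $d\ge 400\tau$.

It remains to show that a return $r$ is determined by its $t$-core $c$. Write $r=\wt{\beta}c\beta$. By Lemma~\ref{Lem:Once}, the word $c$ occurs only once in $r$. If $c$ is not a factor of $v$, then $c\beta$ is the unique passage from $c$ to $[v]$. If $c$ is a factor of $v$, then it occurs once in $v$, and the member of $[v]$ at the end of $r$ has the form $\alpha c\beta$ with $|\alpha|<|\beta|$. Only one member of $[v]$ has more letters after $c$ than before it. In both cases, $\beta$ is determined by $c$.
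\end{proof}

\subsection{The Branching of Cores}\label{Sub:Branching}

The following proposition is the heart of the proof. It concerns palindromes that must each contain one of $h$ prescribed words. Every $t$-core may extend in two ways at no cost. Beyond that, all of the cores together gain only $O(h)$ further extensions each time the length doubles.

\begin{proposition}\label{Prop:Branching}
Let $T=t^{10}$, and let $M$ be a set of $h\ge1$ factors, each of length at least $T$. Let $\mathcal Q$ be a set of palindromic factors with lengths in $[t^{100},2t^{1000}]$ and with pairwise different $T$-cores. If every member of $\mathcal Q$ contains a member of $M$, then
\[
|\mathcal Q|\le 2N(t)+240\tau h.
\]
\end{proposition}

\begin{proof}
In this proof, a core always means a core of a member of $\mathcal Q$. For a $t$-core $c$ and $n\in\{t,2t,4t,\dots,T\}$, let $D_n(c)$ be the number of $n$-cores that have $c$ as a central factor. Put
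\[
\Phi(n)=\sum_c\max\{2,D_n(c)\}.
\]
Then $\Phi(t)\le 2N(t)$ and $|\mathcal Q|\le\Phi(T)$. Since $T=2^{9\tau}t$, it suffices to prove that
\begin{equation}\label{Eq:Step}
\Phi(2n)-\Phi(n)\le 26h
\end{equation}
for each $n\in\{t,2t,\dots,T/2\}$.

Fix $n$. For an $n$-core $P$, let $e(P)$ be the number of $2n$-cores that have $P$ as a central factor. Call $P$ \emph{active} if $e(P)\ge2$ and its $t$-core $c$ satisfies $D_{2n}(c)\ge3$. Then
\begin{equation}\label{Eq:Active}
\Phi(2n)-\Phi(n)\le\sum_{P\text{ active}}\bigl(e(P)-1\bigr),
\end{equation}
and we may assume that some $P$ is active.

We work in the tree $\Gamma=\Gamma_{2n}$. For each member of $M$, attach a new leaf to the class of its prefix of length $2n$. For each $2n$-core $U$, choose a palindrome $Q_U\in\mathcal Q$ with this core, and choose a member of $M$ that occurs in $Q_U$. Let $\ell_U$ be the corresponding new leaf, and let
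\[
B_U=\Gamma[Q_U]\cup\{\ell_U\}.
\]
This is a subtree of the enlarged tree. By Lemma~\ref{Lem:Disjoint}, the subtrees $B_U$ that belong to the same $t$-core are pairwise disjoint. In particular, $h\ge3$.

Let $S$ be the smallest subtree that contains all $h$ new leaves. These are exactly the leaves of $S$. Degrees will be taken in $S$, and a \emph{branch vertex} is a vertex of degree at least $3$. Summing over the branch vertices, we have
\begin{equation}\label{Eq:Degrees}
\sum_x(\deg x-2)=h-2\qquad\text{and}\qquad\sum_x\deg x\le 3(h-2).
\end{equation}
If $w$ is a $t$-core or an $n$-core, let $\omega(w)$ be the sum of $\deg x-2$ over the branch vertices $x$ in $\Gamma(w)$.

\begin{claim}\label{Claim:Paths}
Let $w$ be a $t$-core or an $n$-core that is a central factor of exactly $j\ge2$ of the $2n$-cores $U$. For each such $U$, the shortest path from $\ell_U$ to $\Gamma(w)$ lies in $B_U\cap S$. These $j$ paths are pairwise disjoint, and $j\le\omega(w)+2$.
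\end{claim}

\begin{proof}[Proof of Claim~\ref{Claim:Paths}]
The subtree $B_U$ contains $\ell_U$ and meets the subtree $\Gamma(w)$, so it contains the shortest path between them. Hence the $j$ paths are disjoint. Any two of them, joined inside $\Gamma(w)$, form the path between two new leaves, so they lie in $S$. Their last edges are $j$ different edges of $S$ that leave the subtree $\Gamma(w)\cap S$. This subtree contains no leaf of $S$, so exactly $\omega(w)+2$ edges of $S$ leave it.
\end{proof}

We now divide the active cores into two types.

\smallskip\noindent
\textbf{Type 1:} $\omega(P)\ge1$. By the claim, $e(P)-1\le2\omega(P)$. In a factor of length $2n$, the centres of the occurrences of $n$-cores lie in an interval of length $n$. By Lemma~\ref{Lem:Spacing}, there are at most $4$ such centres. So each branch vertex belongs to $\Gamma(P)$ for at most $4$ cores $P$. By~\eqref{Eq:Degrees}, the cores of Type~1 contribute at most $8h$ to~\eqref{Eq:Active}.

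\smallskip\noindent
\textbf{Type 2:} $\omega(P)=0$. By the claim, $e(P)=2$. The subtree $\Gamma(P)\cap S$ is a path of vertices of degree $2$, and the two paths in the claim arrive along the two edges that leave it.

Let $c$ be the $t$-core of $P$. Since $D_{2n}(c)\ge3$, the claim shows that the subtree $\Gamma(c)\cap S$ contains a branch vertex. This subtree also contains $\Gamma(P)\cap S$. So it contains a path $\pi_P$ that starts in $\Gamma(P)$, leaves $\Gamma(P)$ at once, passes only through vertices of degree $2$, and ends at a branch vertex $x$. One of the two paths in the claim uses the first edge of $\pi_P$. Since it comes from a leaf of $S$, it contains all of $\pi_P$. Thus, for some $2n$-core $U$ extending $P$, we have
\begin{equation}\label{Eq:Inside}
\pi_P\subseteq\Gamma(c)\cap\Gamma[Q_U].
\end{equation}
Charge $P$ to the pair consisting of $x$ and the last edge of $\pi_P$. By~\eqref{Eq:Degrees}, there are at most $3h$ such pairs.

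Fix one pair. The paths of the cores charged to it are nested, because they all leave $x$ along the same edge and continue through vertices of degree $2$. Choose $P$ with the longest path, and let $c$ and $U$ be as in~\eqref{Eq:Inside}. If $P'$ is charged to the same pair, then some vertex of $\pi_P$ lies in $\Gamma(P')$. So $Q_U$ has a factor of length $2n$ that contains both $P'$ and $c$. By Lemma~\ref{Lem:Once}, this factor covers the centre of $Q_U$. Hence $P'$ occurs in $Q_U$ with its centre at distance less than $3n/2$ from the centre of $Q_U$. By symmetry, we may take this occurrence to be centred at or to the right of the centre of $Q_U$. Lemma~\ref{Lem:Spacing} leaves room for at most $6$ such centres, and each centre determines $P'$. So at most $6$ cores are charged to each pair, and the cores of Type~2 contribute at most $18h$ to~\eqref{Eq:Active}.

\smallskip
Adding the two contributions gives~\eqref{Eq:Step}.
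\end{proof}

\subsection{Comparing Two Scales}\label{Sub:Finish}

We apply Proposition~\ref{Prop:Branching} twice. The first application shows that a small set of words is met by every long factor. The second uses this set to count the cores of all long palindromes.

\begin{proposition}\label{Prop:Scales}
We have $N(t^{10})\le5N(t)$.
\end{proposition}

\begin{proof}
Let $T=t^{10}$. Apply Lemma~\ref{Lem:Packing} to the subtrees $\Gamma_T[W]$ of $\Gamma_T$, where $W$ ranges over the factors of length $t^{999}$. We obtain factors $W_1,\dots,W_h$ whose subtrees are pairwise disjoint. We also obtain a set $M'$ of $h$ factors of length $T$ such that every factor of length $t^{999}$ contains a member of $M'$ or its reversal.

For each $i$, Proposition~\ref{Prop:Many} gives a factor $v_i$ of $W_i$ of length $t^{100}$, and $400\tau$ returns to $[v_i]$ in $W_i$ with different $t$-cores. All $400\tau h$ of these palindromes have different $T$-cores, since different $W_i$ have no common factor of length $T$. Proposition~\ref{Prop:Branching}, applied with $M=\{v_1,\dots,v_h\}$, gives
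\[
400\tau h\le2N(t)+240\tau h.
\]
Hence $\tau h\le N(t)/80$.

Each core counted by $N(T)$ is the $T$-core of a palindromic factor of length $t^{1000}$ or $t^{1000}+1$. Choose one such palindrome for each core. Each of them contains a member of $M'$. Proposition~\ref{Prop:Branching}, applied with $M=M'$, now gives
\[
N(T)\le2N(t)+240\tau h\le5N(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Fix a sufficiently large $t=2^\tau$. By Propositions~\ref{Prop:Many} and~\ref{Prop:Scales}, we have
\[
400\cdot10^i\tau\le N\bigl(t^{10^i}\bigr)\le5^iN(t)
\]
for all $i\ge0$. This fails for large $i$, so there is no counterexample $\bu$.
\end{proof}

\section{The Construction}\label{Sec:Construction}

The words of~\cite{DKP} come from the morphism on $\{0,\dots,d-1\}$ that sends $i$ to $0(i+1)$ for $i<d-1$ and sends $d-1$ to $0(d-1)(d-1)$. One may think of each iteration as using up one block as a separator, and creating one new block by doubling the longest. We borrow this mechanism, but run it with two families of blocks. Each stage then creates one more block than the separator uses. We spend the surplus on extra doublings, so that the longest blocks outgrow the separator by a power.

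\subsection{The Word $\bz$}

We define binary palindromes $Z_0,Z_1,\dots$ and two \emph{families} of binary palindromes, $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$. The letter $F$ stands for either $X$ or $Y$. Start with
\[
Z_0=\mathtt{101},\qquad X_1=\mathtt{00},\quad X_2=\mathtt{0000},\qquad Y_1=\mathtt{11},\quad Y_2=\mathtt{1111}.
\]
Let $g(n)=2+n+\lfloor n/4\rfloor$, and for $m\ge0$, let
\[
c_{4m}=X_{3m+1},\quad c_{4m+1}=Y_{3m+1},\quad c_{4m+2}=X_{3m+2},\quad c_{4m+3}=Y_{3m+2}.
\]
At stage $n=0,1,2,\dots$, we write $g=g(n)$ and define, for both families,
\[
Z_{n+1}=Z_nc_nZ_n\qquad\text{and}\qquad F_{g+1}=F_gZ_nF_g.
\]
If $n=4m+3$, then at the same stage we also define
\[
F_{g+2}=F_{g+1}Z_nF_{3m+3}Z_nF_{g+1}.
\]
We say that $c_n$ is \emph{spent} at stage $n$. When $n=4m+3$, the words $X_{3m+3}$ and $Y_{3m+3}$ are spent at stage $n$ as well.

The members of the two families that are defined before stage $n$ are those of index at most $g(n)$. A word spent at stage $n$ has index at most $3n/4+1$, whereas $g(n)>5n/4+1$. So the definition makes sense. No word is spent twice. The words $F_i$ are pairwise distinct, since each is a proper prefix of the next in its family, and the two families begin with different letters.

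Let $\bz$ be the infinite word that has every $Z_n$ as a prefix. Its set of factors is closed under reversal, since the $Z_n$ are palindromes. All implied constants from here to the end of Section~\ref{Sec:Repetitions} are absolute.

\begin{lemma}\label{Lem:Lengths}
We have $2^n\le|Z_n|=O(2^n)$ and $2^i\le|F_i|=O(2^i)$.
\end{lemma}

\begin{proof}
The lower bounds are immediate. Let $K_n$ be the largest of the ratios $|Z_j|/2^j$ and $|F_i|/2^i$ among the words defined before stage $n$. The words defined at stage $n$ satisfy
\begin{align*}
|Z_{n+1}|&\le K_n\bigl(2^{n+1}+2^{3n/4+1}\bigr),\\
|F_{g+1}|&\le K_n\bigl(2^{g+1}+2^n\bigr),\\
|F_{g+2}|&\le K_n\bigl(2^{g+2}+6\cdot2^n\bigr).
\end{align*}
Since $g>5n/4+1$, we obtain $K_{n+1}\le(1+2^{-n/4})K_n$. So $K_n$ is bounded.
\end{proof}

\subsection{Blocks}

Let $A_n$ be the set of words $F_i$ with $i\le g(n)$ that are not spent before stage $n$. We call them the \emph{blocks} of level $n$. The blocks spent at stage $n$ are \emph{small}, and $X_{g(n)}$ and $Y_{g(n)}$ are the \emph{top} blocks. A \emph{gap} of level $n$ is a sequence of blocks of one of the following forms:
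\begin{itemize}
\item a single block that is not small;
\item $f\,f$, where $f$ is a top block;
\item only if $n=4m+3$, the sequence $f\,f\,d\,f\,f$, where $f=F_{g(n)}$ and $d=F_{3m+3}$ are in the same family.
\end{itemize}
By construction, every block of level $n+1$ is obtained from a gap of level $n$ by inserting $Z_n$ between consecutive blocks. No gap of level $n$ contains the block $c_n$.

\begin{lemma}\label{Lem:Parse}
Let $n\ge0$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item In a word $Z_na_1Z_n\cdots a_sZ_n$ with $s\ge0$ and all $a_i\in A_n$, the word $Z_n$ occurs only at the displayed places.
\item We have $\bz=Z_na_1Z_na_2\cdots$ with all $a_i\in A_n$. The block sequence $\bz_n=a_1a_2\cdots$ has the form $c_nG_1c_nG_2\cdots$, where the $G_i$ are gaps of level $n$.
\end{enumerate}
In particular, $\bz$ is uniformly recurrent.
\end{lemma}

\begin{proof}
Say that the words in (i) have level $n$. Since $Z_{n+1}=Z_nc_nZ_n$, a word of level $n+1$ is also a word of level $n$, and its block sequence has the form $c_nG_1c_n\cdots G_sc_n$.

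We prove (i) by induction. At level $0$, a $\mathtt0$ between two $\mathtt1$'s can only be the middle letter of a displayed $Z_0$. Suppose that (i) holds at level $n$. Then an occurrence of $Z_nc_nZ_n$ in a word of level $n+1$ consists of two consecutive displayed copies of $Z_n$ around the block $c_n$. As no gap contains $c_n$, it is a displayed copy of $Z_{n+1}$.

Every $Z_j$ with $j>n$ has level $n+1$, and its decomposition at level $n$ is unique by (i). This proves (ii). Finally, each factor of $\bz$ lies in some $Z_n$, and $Z_n$ occurs with bounded gaps because $A_n$ is finite.
\end{proof}

For distinct $a,b\in A_n$, let $a\wedge b$ be the longest common prefix of $aZ_n$ and $bZ_n$. It is empty exactly when $a$ and $b$ are in different families.

\begin{lemma}\label{Lem:Prefixes}
Let $n\ge0$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For distinct $a,b\in A_n$, the word $a\wedge b$ is shorter than both $aZ_n$ and $bZ_n$.
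\item Let $F_i\in A_n$ be a block that is not a top block. Then $F_i\wedge F_j$ is the same word $\rho(F_i)$ for all $F_j\in A_n$ with $j>i$, and $|\rho(F_i)|=O(2^i)$. The only blocks $a\in A_n$ for which $aZ_n$ begins with $\rho(F_i)$ are the $F_j$ with $j\ge i$.
\item If $a,b\in A_n$ are distinct and one of them is small, then $|a\wedge b|=O(2^{3n/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $aZ_n$ were a prefix of $bZ_n$, then $Z_n$ would occur three times in $Z_nbZ_n$, contrary to Lemma~\ref{Lem:Parse}. This proves (i).

For (ii), we find a word $w_i$ of length $O(2^i)$ that is a prefix of $F_jZ_n$ for all $j>i$, but is not a prefix of $F_iZ_n$. For $i=1$, take $w_1=F_2$. For $i\ge2$, let $l<n$ be the stage at which $F_{i+1}$ is defined, and take $w_i=F_{i+1}Z_l$. Since $l\le i$, this word has length $O(2^i)$. It is a prefix of $F_{i+1}Z_n$ and of $F_{i+2}$, and hence of $F_jZ_n$ for every $j>i$. It begins with $F_iZ_lbZ_l$ for some block $b\in A_l$ other than $c_l$, whereas $F_iZ_n$ begins with $F_iZ_lc_lZ_l$. By (i) at level $l$, it is not a prefix of $F_iZ_n$.

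So for each $j>i$, the word $F_i\wedge F_j$ is the longest common prefix of $F_iZ_n$ and $w_i$. This defines $\rho(F_i)$. If $F_{i'}\in A_n$ and $i'<i$, then $w_{i'}$ is a prefix of $\rho(F_i)$ but not of $F_{i'}Z_n$. The blocks of the other family begin with the other letter. This proves (ii). Part (iii) follows, since a small block has index at most $3n/4+1$.
\end{proof}

\subsection{Bispecial Factors}

Let $v$ be a bispecial factor of $\bz$ that contains $Z_0$, and let $n$ be the largest integer such that $v$ contains $Z_n$. Displaying all occurrences of $Z_n$ in $v$, we can write
\begin{equation}\label{Eq:Bispecial}
v=\wt{s}\,Z_ny_1Z_n\cdots y_qZ_n\,r,
\end{equation}
where $y=y_1\cdots y_q$ is a possibly empty sequence of blocks of level $n$. Every occurrence of $v$, other than as a prefix of $\bz$, gives an occurrence of $a\,y\,b$ in $\bz_n$ for some blocks $a$ and $b$. We call $(a,b)$ the \emph{context} of the occurrence. The word $s$ is a proper prefix of $aZ_n$, and the letter preceding $v$ is the letter that follows $s$ in $aZ_n$. Likewise, $r$ is a proper prefix of $bZ_n$, and the letter following $v$ is the letter that follows $r$ in $bZ_n$.

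\begin{lemma}\label{Lem:Contexts}
The sequence $y$ is one of those in Table~\ref{Table:Contexts}. Up to the order of its two entries, every context of $v$ is listed in the corresponding row.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
$y$ & Possible contexts\\\hline
$\varepsilon$ & $(c_n,a)$ with $a$ not small,\quad $(f,f)$,\quad $(f,d)$\\
$f$ & $(c_n,c_n)$,\quad $(c_n,f)$,\quad $(f,d)$\\
$f\,f$ & $(c_n,c_n)$,\quad $(c_n,d)$
\end{tabular}
\caption{Contexts of bispecial factors. Here $f=F_{g(n)}$ is a top block, which in the first row may come from either family. The entries with $d=F_{3m+3}$ arise only when $n=4m+3$.}
\label{Table:Contexts}
\end{table}

\begin{proof}
By the choice of $n$, the sequence $y$ does not contain $c_n$, so it is a factor of a gap. If $y$ is a single block that is neither small nor top, then it is always preceded by $c_n$. If $y$ contains $d$, then its position in the gap $f\,f\,d\,f\,f$ is determined, and so is the block before it. In either case, only one letter could precede $v$. The remaining possibilities are $\varepsilon$, $f$, and $f\,f$, and their contexts can be read off from Lemma~\ref{Lem:Parse}(ii).
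\end{proof}

\section{Richness}\label{Sec:Richness}

In this section, we show that $\bz$ is rich. Call a factor of a binary word \emph{strong} if it has all four bi-extensions. We use the following binary form of the criterion of Balkov\'a, Pelantov\'a, and Starosta~\cite{BPS10}.

\begin{lemma}\label{Lem:Criterion}
Consider a uniformly recurrent binary word that contains both letters and whose set of factors is closed under reversal. If all of its strong factors are palindromes, then it is rich.
\end{lemma}

\begin{proof}
Let $\Delta(n)=C(n+1)-C(n)+2-\Pal(n)-\Pal(n+1)$. Then $\Delta(0)=0$, so by Theorem~\ref{Thm:Complexities} it suffices to show that $\Delta$ is nonincreasing.

For a factor $v$, let $\beta(v)$ be one plus the number of its bi-extensions, minus the number of letters that can precede it, minus the number that can follow it. For a palindrome $v$, let $\pi(v)$ be the number of its palindromic bi-extensions. Counting extensions gives
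\[
\Delta(n+1)-\Delta(n)=\sum_{|v|=n}\beta(v)-\sum_{|v|=n,\ v=\wt v}\bigl(\pi(v)-1\bigr).
\]
If $v$ is not a palindrome, then it is not strong, so $\beta(v)\le0$. If $v$ is a palindrome that is not bispecial, then $\beta(v)=0=\pi(v)-1$. If $v$ is a bispecial palindrome, then it has at most $\pi(v)+2$ bi-extensions, so $\beta(v)\le\pi(v)-1$. Hence $\Delta(n+1)\le\Delta(n)$.
\end{proof}

\begin{proposition}\label{Prop:Rich}
The word $\bz$ is rich.
\end{proposition}

\begin{proof}
Let $v$ be a strong factor of $\bz$. By Lemma~\ref{Lem:Criterion}, we need only show that $v$ is a palindrome.

\smallskip\noindent
\textbf{Case 1:} Suppose that $v$ does not contain $Z_0$. Then $v$ is a factor of $\mathtt{01}a\mathtt{10}$ for some $a\in A_0$. If $v$ is not a palindrome, then up to reversal it is one of
\[
\mathtt{10}^i\ (i\ge1),\qquad \mathtt1^i\mathtt0\ (i\ge2),\qquad \mathtt{010}^i\ (i\ge2),\qquad \mathtt{010}^i\mathtt1\ (i\ge2).
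\]
In the first two cases $\mathtt1v\mathtt0$ contains $\mathtt{1100}$, and in the last two cases $\mathtt0v$ contains $\mathtt{00100}$. Neither word occurs in $\bz$, since every maximal run of two or more $\mathtt0$'s is preceded by $\mathtt{101}$. So $v$ is a palindrome.

\smallskip\noindent
\textbf{Case 2:} Suppose that $v$ contains $Z_0$, and write it as in~\eqref{Eq:Bispecial}. The sequence $y$ is a palindrome by Lemma~\ref{Lem:Contexts}, so it suffices to show that $s=r$.

Two occurrences of $v$ preceded by different letters show that $s=a\wedge a'$ for some blocks $a$ and $a'$. So $s=\varepsilon$, or $s=\rho(F_i)$ for a block $F_i$ that is not a top block. In the latter case, Lemma~\ref{Lem:Prefixes}(ii) shows that one of the two letters preceding $v$ forces the first entry of the context to be $F_i$. Since $v$ is strong, $F_i$ appears in contexts with two different second entries. In each row of Table~\ref{Table:Contexts}, a block with two different partners is either $c_n$ or a top block. Hence $F_i=c_n$. The same argument applies to $r$, so
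\[
s,r\in\{\varepsilon,\rho(c_n)\}.
\]

Suppose that $s\ne r$. By symmetry, we may assume that $s=\varepsilon$ and $r=\rho(c_n)$. One choice of the letter preceding $v$ forces the first entry of the context into the family that does not contain $c_n$. One choice of the letter following $v$ forces the second entry to be a block other than $c_n$ in the family of $c_n$. Since $v$ is strong, both choices occur together. But in Table~\ref{Table:Contexts}, every context with entries from different families contains $c_n$. This contradiction shows that $s=r$.
\end{proof}

\section{The Repetitions in $\bz$}\label{Sec:Repetitions}

It remains to bound the excess of an overlap in $\bz$. We will see that an overlap belonging to level $n$ is of one of two kinds. Either its excess is $O(2^{3n/4})$ and its period is at least $2^n$, or its excess is $O(2^n)$ and its period is at least $2^{5n/4}$.

\begin{proposition}\label{Prop:Excess}
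If $\bz$ has a factor with period $p$ and length $2p+e$, where $e\ge1$, then $e=O(p^{4/5})$.
\end{proposition}

\begin{proof}
The factors with period $p$ have bounded length. Otherwise, by uniform recurrence, some $Z_n$ with $|Z_n|>p$ would have two occurrences at distance $p$, contrary to Lemma~\ref{Lem:Parse}. So we may take an occurrence of the given factor far from the start of $\bz$, and extend it in both directions until the period breaks. This produces a word $v$ with
\[
e\le|v|-p
\]
and two occurrences of $v$ at distance $p$ that are preceded by different letters and followed by different letters. If $v$ does not contain $Z_0$, then $|v|\le8$, and we are done.

Otherwise, write $v$ as in~\eqref{Eq:Bispecial}. Let $(a,b)$ and $(a',b')$ be the contexts of the earlier and the later occurrence, respectively. Then $a\ne a'$ and $b\ne b'$, and we have
\[
s=a\wedge a'\qquad\text{and}\qquad r=b\wedge b'.
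\]
Let $j\ge1$ be the distance between the corresponding occurrences of $y$ in $\bz_n$. Then $p$ is the sum of $|Z_n|+|x|$ over $j$ consecutive blocks $x$ of $\bz_n$, starting just after $a$ and ending with $a'$. In particular, $p\ge2^n$.

\smallskip\noindent
\textbf{Case 1:} Suppose that $y=f$ or $y=f\,f$. Since $f\,f\,f$ does not occur in $\bz_n$, we have $j\ge q$. So
\[
p\ge q(|Z_n|+|f|)\ge2^{5n/4}.
\]
By Table~\ref{Table:Contexts}, each of $a,a',b,b'$ is small or equal to $f$. So one of $a,a'$ is small, and one of $b,b'$ is small. By Lemma~\ref{Lem:Prefixes}(iii),
\[
e\le|v|-p\le|s|+|Z_n|+|r|=O(2^n)=O(p^{4/5}).
\]

\smallskip\noindent
\textbf{Case 2:} Suppose that $y=\varepsilon$ and $j=1$. Then $b=a'$, so the two contexts are $(a,a')$ and $(b,b')$. In the first row of Table~\ref{Table:Contexts}, a context with distinct entries contains a small block. Hence
\[
e\le|s|+|r|=O(2^{3n/4})=O(p^{3/4}).
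\]

\smallskip\noindent
\textbf{Case 3:} Suppose that $y=\varepsilon$ and $j\ge2$. Then $p\ge2|Z_n|+|b|+|a'|$, so
\[
e\le|s|+|r|-|Z_n|-|a'|-|b|.
\]
Lemma~\ref{Lem:Prefixes}(i) gives $|s|<|a'|+|Z_n|$ and $|r|<|b|+|Z_n|$. Therefore
\[
e\le\min\{|s|,|r|,|Z_n|\}.
\]
If $a$ or $b$ is small, then $e=O(2^{3n/4})=O(p^{3/4})$. If not, then Table~\ref{Table:Contexts} shows that $a=b$ is a top block. Then $p\ge|b|\ge2^{5n/4}$, and $e=O(2^n)=O(p^{4/5})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Upper}]
The word $\bz$ is uniformly recurrent by Lemma~\ref{Lem:Parse} and rich by Proposition~\ref{Prop:Rich}. Its repetitions satisfy the required bound by Proposition~\ref{Prop:Excess}.
\end{proof}

\section{Finite Defect and the Optimal Power}\label{Sec:Conclusion}

The theorem of Pelantov\'a and Starosta~\cite{PS} also covers words of \emph{finite defect}. These are the infinite words for which there is a constant $D$ such that every factor $w$ contains at least $|w|-D$ distinct palindromes. Our lower bound extends to them.

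\begin{corollary}
For every infinite word of finite defect, there is a constant $\kappa>0$ such that, for infinitely many $p$, the word has a factor with period $p$ and length at least $2p+\kappa p^{1/1000}$.
\end{corollary}

\begin{proof}
There is a uniformly recurrent word all of whose factors occur in the given word, and it has finite defect. By~\cite{BPS11}, every uniformly recurrent word of finite defect is the image of a rich word under a nonerasing morphism. Let $L$ be the greatest length of the image of a letter. The morphism sends an overlap with period $p$ and excess $e$ to one with a period in $[p,Lp]$ and excess at least $e$. Now apply Theorem~\ref{Thm:Lower}.
\end{proof}

For $k\ge2$, let $\vartheta_k$ be the infimum of the numbers $\theta$ for which some word in $R_k$ has only overlaps of excess $O(p^\theta)$, where $p$ is the period. Theorems~\ref{Thm:Lower} and~\ref{Thm:Upper} give
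\[
\frac1{1000}\le\vartheta_k\le\frac45\qquad\text{for all }k\ge2.
\]
The numbers $\vartheta_k$ are thus a nontrivial second-order version of the repetition threshold. We chose both constants to keep the proofs short, and we do not expect either of them to be optimal.

\begin{question}
What is the value of $\vartheta_2$?
\end{question}

The sequence $(\vartheta_k)$ is nonincreasing. The asymptotic repetition threshold of rich words does not depend on the alphabet~\cite{DKP}, and one may ask whether the same is true here.

\begin{question}
Is $\vartheta_k=\vartheta_2$ for all $k\ge2$?
\end{question}

\end{document}
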